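\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Dissipative problems without invariant subspaces]{Dissipative boundary value problems without invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

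\begin{document}

\begin{abstract}
Functional models reduce the search for invariant subspaces of a maximally dissipative operator to the factorisation of its characteristic function. We show that for partial differential operators neither need exist. A simple symmetric operator which has a selfadjoint extension with compact resolvent has a maximally dissipative extension without non-trivial invariant subspaces if and only if its deficiency indices are infinite. Such extensions can be chosen with empty spectrum, and they approximate every maximally dissipative extension in the strong resolvent sense. The result applies to the Laplacian on a bounded domain, with the Dirichlet condition changed on an arbitrarily small part of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The spectral analysis of a non-selfadjoint operator usually begins by breaking it into simpler parts along invariant subspaces. Liv\v{s}ic \cite{Liv54} did this for operators with trace class imaginary part, in parallel with Potapov's multiplicative theory of matrix functions \cite{Pot55}. In the theory of Sz.-Nagy and Foias \cite{SFBK10} the two subjects merge: invariant subspaces correspond exactly to regular factorisations of the characteristic function.

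Pavlov \cite{Pav77} and Naboko \cite{Nab81} made the functional model a working tool for differential operators, and Ryzhov \cite{Ryz07} adapted it to non-selfadjoint boundary conditions. Brown, Marletta, Naboko and Wood \cite{BMNW20,BMNW22} construct the model of an arbitrary maximally dissipative operator from its Lagrange identity, so that the characteristic function is expressed through the coefficients and the boundary condition. To obtain a spectral decomposition from such a model one still has to factorise this function. For an ordinary differential expression on a finite interval the resolvent is compact, and invariant subspaces exist \cite{AS54}. For a partial differential expression the boundary space is infinite-dimensional and the resolvent need not be compact.

The invariant subspace problem in Hilbert space was recently solved in the negative in \cite{Cla26}; see \cite{Tao26} for an exposition. Badea \cite{Bad26} obtained quasinilpotent examples, and Badea and O'Loughlin \cite{BO26} gave explicit ones on completions of the polynomials. In these constructions the whole operator is at one's disposal, and it is a norm limit of nilpotent matrices repeated with infinite multiplicity. In a boundary value problem the operator is prescribed on a dense set. Only one corner of its resolvent is free, and the other three are fixed compact operators.

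We prove that this corner suffices whenever it is infinite-dimensional (Theorem \ref{thm:main}). The resulting extensions have empty spectrum, every non-zero vector is cyclic for their semigroups, and they are dense among all maximally dissipative extensions. Their characteristic functions are entire inner functions with no non-trivial inner divisors (Corollary \ref{cor:prime}). In the last section we apply this to Schr\"odinger operators on bounded domains. Thus, even for the Laplacian in a disc, there is no triangular model covering all dissipative boundary conditions.

Two ideas in the proof come from \cite{Cla26}: one lets polynomials act independently on two copies of a finite block, and one averages over the copies using Chebyshev's inequality. We follow the form of this argument in \cite[Lemma 2.3]{Bad26}. Placing a prescribed operator in an infinite-dimensional deficiency space is familiar from the inverse spectral theory of selfadjoint extensions \cite{ABN98}. The main new work lies in controlling the eigenvalues of the given operator from the boundary, exactly and without losing dissipativity, so as to gather them into a single Jordan chain.

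The boundary conditions we obtain are non-local. We do not decide whether a bounded complex potential can have the same effect, and we do not solve the invariant subspace problem for operators with compact imaginary part, for which see \cite{LS18}.

Our notation is as follows. Hilbert spaces are complex and separable, and inner products are linear in the first argument. We write $\C_\pm$ for the open upper and lower half-planes and $\Delta_r=\{z:|z|<r\}$. The orthogonal projection onto a closed subspace $F$ is $P_F$. For a bounded operator $R$ we put $\Re R=(R+R^*)/2$ and $\Im R=(R-R^*)/2i$. A space $H$ is identified with the subspace $H\oplus 0$ of $H\oplus W$.

\section{Preliminaries}

We first fix the setting and collect the classical results that we use.

\begin{definition}
A densely defined operator $A$ is \textit{dissipative} if $\Im\langle Au,u\rangle\ge0$ on $D(A)$, and is a \textit{maximally dissipative operator} (MDO) if it has no proper dissipative extension. A closed subspace is \textit{invariant} for an MDO $A$ if it is invariant under the contractions $e^{itA}$, $t\ge0$. We call $A$ \textit{transitive} if its only invariant subspaces are $\{0\}$ and the whole space.
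\end{definition}

This is the notion of invariance used in the functional model. It is equivalent to invariance under $(A-\lambda)^{-1}$ for one, and then for all, $\lambda\in\C_-$. If $0\in\rho(A)$, it implies invariance under $A^{-1}$.

From now on $L$ is a closed, densely defined symmetric operator in an infinite-dimensional Hilbert space $H$. We assume that $L$ is \textit{simple}, that is, it has no selfadjoint part, and that it has a selfadjoint extension $L_0$ with compact resolvent. After adding a real constant we may suppose that $0\in\rho(L_0)$. Put
\[
K=-L_0^{-1},\qquad \cN=\ker L^*,\qquad P=P_{\cN}.
\]
Then $\Ran L=\cN^\perp$, and both deficiency indices of $L$ equal $\dim\cN$. The following parametrisation goes back to Vishik \cite{Vis52}; see also \cite{Gru68}.

\begin{lemma}\label{lem:ext}
The formula $A=-(K+B)^{-1}$ is a bijection between the bounded operators $B$ with $B=PBP$ and $\Im B\ge0$, and the maximally dissipative extensions $A$ of $L$ with $0\in\rho(A)$. No eigenvector of $K+B$ or of $K+B^*$ is orthogonal to $\cN$.
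\end{lemma}

\begin{proof}
Let $R=K+B$. Since $\Ran K\cap\cN=\ker L_0=\{0\}$, both $R$ and $R^*$ are injective, so $A$ is closed and densely defined. It extends $L$ because $RLu=KLu=-u$ on $D(L)$. For $u=Rh$ we have $\Im\langle Au,u\rangle=\langle(\Im B)h,h\rangle\ge0$, and $A$ is maximal because $\rho(A)$ contains $0$ and hence meets $\C_-$. Conversely, given $A$, the operator $B=-A^{-1}-K$ is dissipative and vanishes on $\cN^\perp$. A bounded dissipative operator has the same kernel as its adjoint, so $B=PBP$.

An eigenvector $u\perp\cN$ of $R$ or $R^*$ would be an eigenvector of $K$ lying in $\Ran L$. It would then be an eigenvector of $L$, contradicting simplicity.
\end{proof}

Next we recall Liv\v{s}ic's determinant formula and completeness criterion; see \cite[Chapter IV, \S6, and Theorem V.2.1]{GK69}.

\begin{proposition}\label{prop:Livsic}
Let $R$ be compact, with $\Im R\ge0$ of finite rank. Let $\lambda_j$ be its non-zero eigenvalues, repeated according to algebraic multiplicity. Then $d(R):=\tr\Im R-\sum_j\Im\lambda_j\ge0$ and
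\[
\det\big((R-z)(R^*-z)^{-1}\big)=e^{-2id(R)/z}\prod_j\frac{z-\lambda_j}{z-\overline{\lambda_j}},\qquad z\in\C_+ .
\]
If $R$ is injective and $d(R)=0$, then the root vectors of $R$ are complete, and so are those of $R^*$.
\end{proposition}

For a compact operator $R$, let $\cO(R)$ denote the set of functions which are holomorphic on a neighbourhood of $\sigma(R)$ and vanish near $0$. For $f\in\cO(R)$ the operator $f(R)$ has finite rank. We shall often use that the spectrum is upper semicontinuous in the operator norm, and that $f(R')$ and the Riesz projections of $R'$ depend continuously on $R'$ near $R$.

The last ingredient is the approximation of normal operators by nilpotents; compare \cite{Her74,Kah75}. We include the short proof.

\begin{lemma}\label{lem:transport}
Let $\lambda\ne z_0$ be complex numbers and let $\eta>0$. There are a finite-dimensional Hilbert space $Z$, a normal operator $N$ on $Z$ with spectrum in the segment $[z_0,\lambda]$, and an operator $\Theta$ on $\C\oplus Z$, similar to a single Jordan block with eigenvalue $z_0$, such that $\norm{\Theta-\lambda\oplus N}<\eta$.
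\end{lemma}

\begin{proof}
Let $T$ be the $n\times n$ matrix with entries $1/(j-k)$ for $j>k$ and $0$ otherwise. It is similar to a nilpotent Jordan block. It is the Toeplitz matrix of the integrable function $-\log(1-e^{i\theta})$, so $\Re T\ge-\log2$ and $\norm{\Im T}\le\pi/2$. Testing on a constant vector shows that the largest eigenvalue $h$ of $\Re T$ is at least $\sum_{k<n}(n-k)/(nk)$, which tends to infinity with $n$. Hence $T/h$ is within $3/h$ of the positive part of $\Re T/h$. The latter is selfadjoint, has spectrum in $[0,1]$, and has $1$ as an eigenvalue. Take $\Theta=z_0+(\lambda-z_0)T/h$ with $n$ large.
\end{proof}

\section{Control of the eigenvalues from the boundary}

In this section $\dim\cN=\infty$. It is convenient to allow a finite number of external degrees of freedom.

\begin{definition}
Let $W$ be a finite-dimensional Hilbert space, possibly zero. An operator $R=(K\oplus0)+B$ on $H\oplus W$ is \textit{admissible} if there is a finite-dimensional subspace $\cD$ with $W\subseteq\cD\subseteq\cN\oplus W$ such that $B=P_{\cD}BP_{\cD}$ and $\Im B$ is positive definite on $\cD$. We call $\cD$ the \textit{boundary space} of $R$.
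\end{definition}

The external space can always be moved into $\cN$.

\begin{lemma}\label{lem:transfer}
Let $\wt R=(K\oplus0)+\wt B$ be admissible on $H\oplus W$, with boundary space $\cD$. Let $H_1\subset H$ be finite-dimensional and let $\eta>0$. There is an isometry $\iota:H\to H\oplus W$ which is the identity on $H_1+(\cD\cap H)$ and whose range contains $\cD$, such that $R=K+\iota^*\wt B\iota$ is admissible on $H$, with boundary space $\iota^*\cD$, and
$\|\iota R\iota^*-\wt R\|<\eta$.
\end{lemma}

\begin{proof}
Since $K$ is compact and $\dim\cN=\infty$, there is an isometry $U:W\to\cN$ with range orthogonal to $H_1+(\cD\cap H)$ and with $\norm{KU}<\eta/4$. Put $\iota x=(x-UU^*x,\,U^*x)$. Then $\iota^*\cD=(\cD\cap H)\oplus UW\subset\cN$ and $\iota\iota^*\wt B\iota\iota^*=\wt B$. If $\pi(x,w)=x$, then $K(\iota^*-\pi)(x,w)=KU(w-U^*x)$. Therefore
\[
\|\iota R\iota^*-\wt R\|=\norm{\iota K\iota^*-\pi^*K\pi}\le2\sqrt2\norm{KU}<\eta.\qedhere
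\]
\end{proof}

The next lemma is a version of Frostman's argument for removing a singular inner factor.

\begin{lemma}\label{lem:complete}
Every admissible operator on $H$ is a norm limit of admissible operators $R'$ such that $R'$ and $(R')^*$ have complete systems of root vectors.
\end{lemma}

\begin{proof}
For $s\in\C$ put $R_s=\Re R+s\,\Im R$. Then $R_i=R$ and $R_s^*=R_{\bar s}$, and $R_s$ is admissible for $s\in\C_+$. Let $m$ be the rank of $\Im R$. For $0<y<1$ the function
\[
\varphi_y(s)=\det\big((R_s-iy)(\Re R-iy)^{-1}\big)
\]
is a polynomial in $s$ of degree at most $m$, with $\varphi_y(0)=1$. Fix a disc $\Omega\subset\C_+$. We have $|\varphi_y(\bar s)|\le Cy^{-m}$ on $\Omega$, so Proposition \ref{prop:Livsic} gives
\[
2d(R_s)\le y\log(Cy^{-m})-y\log|\varphi_y(s)|,\qquad s\in\Omega .
\]
The area integral of $\log|1-as|$ over $s\in\Omega$ is continuous in $a\in\C$ and tends to $+\infty$ as $a\to\infty$, so it is bounded below. Factorising $\varphi_y$, we see that $\int_\Omega\log|\varphi_y|$ is bounded below uniformly in $y$. The function $s\mapsto d(R_s)$ is upper semicontinuous, hence measurable. Integrating and letting $y\to0$ shows that $d(R_s)=0$ for almost every $s\in\Omega$. Since $R_s$ is injective, Proposition \ref{prop:Livsic} applies.
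\end{proof}

Suppose that an admissible operator $R$ has no spectrum on the circle $|z|=\varrho$. Let $\Pi$ be the Riesz projection for the part of $\sigma(R)$ outside this circle, and put
\[
F=\Ran\Pi,\qquad J=\ker\Pi,\qquad F_*=\Ran\Pi^*=J^\perp .
\]
We write $R_F$ and $R_J$ for the restrictions of $R$ to $F$ and $J$.

\begin{definition}
The radius $\varrho$ is \textit{accessible} if $P_{\cD}$ is injective on $F$ and on $F_*$.
\end{definition}

In this case $\Im R_F$ is positive definite, and in particular $\sigma(R_F)\subset\C_+$. We now show that every small perturbation of $R_F$, including couplings to an external system, is realised exactly by an admissible operator, up to a similarity close to the identity. It is essential that the permitted size does not depend on the dimension of the external system.

\begin{lemma}\label{lem:control}
Let $R$ be admissible on $H$, let $\varrho$ be accessible, and let $\Sigma\subset\C_+$ be a compact set disjoint from $\sigma(R_J)$. For every $\eta>0$ there is $\delta>0$ with the following property.

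Let $G$ act on a finite-dimensional space $W$, and be the orthogonal sum of a normal operator with spectrum in $\Sigma$ and at most one copy of $R_F$. Let $M$ be an operator on $F\oplus W$ with $\norm{M-R_F\oplus G}<\delta$. Then there are an admissible operator $\wt R$ and an invertible operator $\Phi$ on $H\oplus W$, and an operator $M_J$ on $J$, such that $\Phi\wt R\Phi^{-1}$ equals $M$ on $F\oplus W$ and $M_J$ on $J$, and
\[
\|\wt R-R\oplus G\|<\eta,\qquad\norm{\Phi-I}<\eta,\qquad\norm{M_J-R_J}<\eta .
\]
\end{lemma}

\begin{proof}
Put $R_0=R\oplus G$, $\wt\Pi=\Pi\oplus I_W$ and $\wt\cD=\cD\oplus W$. Consider the linear map
\[
\Lambda(X,D,E')=XR_0-R_0X+D-E'
\]
on triples of bounded operators on $H\oplus W$ with $D=P_{\wt\cD}DP_{\wt\cD}$ and $E'=(I-\wt\Pi)E'(I-\wt\Pi)$. We claim that $\Lambda$ has a linear right inverse whose norm is bounded independently of $W$ and $G$.

Since $P_{\cD}$ is injective on $\Ran\Pi^*$, the projection $\Pi$ maps $\cD$ onto $F$. Since it is also injective on $F$, there are linear maps $\alpha:F\to\cD$ and $\beta:\cD\to F$ such that $\Pi\alpha$ and $\beta P_{\cD}$ are the identity on $F$. Extend both by the identity on $W$. Given an operator $Y$, put $D=\alpha\wt\Pi Y\beta P_{\wt\cD}$. Then $\wt\Pi(Y-D)\wt\Pi=0$. Take for $-E'$ the other diagonal block of $Y-D$.

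The two off-diagonal blocks give Sylvester equations for $X$, with coefficients $R_J$ and $R_F\oplus G$. They are solved by Rosenblum's integral \cite{Ros56} over a fixed contour separating $\sigma(R_J)$ from $\Sigma\cup\sigma(R_F)$. On this contour the resolvent of $R_F\oplus G$ is bounded independently of $G$. This proves the claim.

Now put $E=(M-R_F\oplus G)\wt\Pi$. The equation
\[
(I+X)(R_0+D)=(R_0+E+E')(I+X)
\]
is equivalent to $\Lambda(X,D,E')=E+(E+E')X-XD$. For small $\delta$ the contraction principle gives a solution of norm at most $C\delta$, with $C$ independent of $G$. Put $\wt R=R_0+D$, $\Phi=I+X$ and $M_J=R_J+E'|_J$. On $\wt\cD$ the operator $\Im R_0$ has a positive lower bound independent of $G$. Hence $\wt R$ is admissible if $\delta$ is small enough.
\end{proof}

Accessible radii can be produced by arbitrarily small perturbations.

\begin{lemma}\label{lem:prepare}
Let $H_1\subset H$ be finite-dimensional and let $\varrho_0>0$. Every admissible operator on $H$ is a norm limit of admissible operators $R$ which have an accessible radius $\varrho<\varrho_0$ such that $R_F$ has simple eigenvalues and
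\begin{equation}\label{eq:near}
\norm{P_Fa}>\tfrac12,\qquad\norm{P_{F_*}a}>\tfrac12\qquad\text{for all unit vectors }a\in H_1 .
\end{equation}
\end{lemma}

\begin{proof}
We make several arbitrarily small perturbations. Each property, once obtained, is stable under the later ones. By Lemma \ref{lem:complete} we may assume that \eqref{eq:near} holds for some $\varrho<\varrho_0$. Put $\cD'=\cD+PF+PF_*$. By Lemma \ref{lem:ext}, no eigenvector of $R$ in $F$, or of $R^*$ in $F_*$, is orthogonal to $\cD'$. Replacing $R$ by $R+i\eta P_{\cD'}$, with $\eta>0$ small, we may assume that this holds with $\cD'=\cD$.

Let $n=\dim F$, and choose distinct points $b_1,\dots,b_n\in\C_+$ close to $0$. On $\cD^n$ let $G=\operatorname{diag}(b_1,\dots,b_n)$, and define $C:H\to\cD^n$ by $Cx=(P_{\cD}x,\dots,P_{\cD}x)$. For small $\eta>0$ the operator
\[
\wt R(x,v,w)=(Rx+\eta C^*w,\ Gv+\eta Cx,\ Gw)
\]
is admissible on $H\oplus\cD^n\oplus\cD^n$ and close to $R\oplus0$. It is block triangular, and its Riesz subspace for $|z|>\varrho$ consists of the vectors
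\[
\Big(u,\ \big(\eta P_{\cD}(R_F-b_k)^{-1}u\big)_{k=1}^n,\ 0\Big),\qquad u\in F .
\]
Suppose that the middle component vanishes, and put $u'=\prod_k(R_F-b_k)^{-1}u$. Partial fractions give $P_{\cD}R^ju'=0$ for $j<n$, and hence for all $j$. If $u\ne0$, the cyclic subspace of $u'$ contains an eigenvector orthogonal to $\cD$, which is impossible. The same argument applies to $\wt R^*$, so $\varrho$ is accessible for $\wt R$.

Lemma \ref{lem:transfer} turns $\wt R$ into an admissible operator on $H$, close to $R$, for which $\varrho$ is still accessible and \eqref{eq:near} holds. Finally, Lemma \ref{lem:control} with $W=\{0\}$ allows us to make the eigenvalues outside $\Delta_\varrho$ simple.
\end{proof}

\section{Transitive extensions of a symmetric operator}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $L$ be a closed, densely defined, simple symmetric operator in an infinite-dimensional Hilbert space, and suppose that $L$ has a selfadjoint extension with compact resolvent. Then $L$ has a transitive maximally dissipative extension if and only if its deficiency indices are infinite.

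In that case every maximally dissipative extension $A$ of $L$ is the limit of transitive maximally dissipative extensions $A_k$ with $\sigma(A_k)=\emptyset$, in the sense that $(A_k+i)^{-1}\to(A+i)^{-1}$ strongly.
\end{theorem}

\begin{proof}
If the deficiency indices are finite, then $(A+i)^{-1}$ is compact for every maximally dissipative extension $A$, so it has a non-trivial invariant subspace \cite{AS54}. From now on $\dim\cN=\infty$. We divide the proof into six steps.

\medskip
\underline{\textbf{Step 1:}} The inductive scheme.

A \textit{stage} $(R,r,\eps,\cP,\cF)$ consists of an admissible operator $R$ on $H$, numbers $r>0$ and $\eps\in(0,1)$, a finite set $\cP$ of polynomials vanishing at $0$, and a finite set $\cF\subset\cO(R)$ containing the zero function. We require that $\sigma(R)\subset\Delta_r$ and
\begin{align}
\norm{p(R)}<1,\qquad&\max_{|z|\le r}|p(z)|<1&&(p\in\cP),\label{eq:P}\\
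\norm{f(R)}<1,\qquad&\max_{z\in\sigma(R)}|f(z)|<\eps&&(f\in\cF).\label{eq:F}
\end{align}
The functions in $\cF$ will connect pairs of vectors, and the polynomials in $\cP$ will let us pass to the limit.

\begin{lemma}\label{lem:step}
Let $(R,r,\eps,\cP,\cF)$ be a stage and let $H_1\ne\{0\}$ be a finite-dimensional subspace of $H$. There are a stage $(R',r',\eps',\cP',\cF')$, operators $V_\pm$ on $H$ and a number $\mu>0$ such that $r'\le r/2$, $\eps'\le\min(\eps/2,\mu/16)$, $\cP\subseteq\cP'$, and the following hold.
\begin{enumerate}
\item[(a)] $\norm{(p(R')-p(R))h}\le\eps\norm h$ for $p\in\cP$ and $h\in H_1$.
\item[(b)] $V_\pm h=h$ for $h\in H_1$, and $\norm{V_+x}^2+\norm{V_-x}^2\le2\norm x^2$ for $x\in H$.
\item[(c)] For all $f_+,f_-\in\cF$ there are $f\in\cF'$ and $p\in\cP'$ such that both $f(R')$ and $p(R')$ are within $2\eps$, in norm, of $\frac12\sum_\pm V_\pm^*f_\pm(R)V_\pm$.
\item[(d)] If each of $x,y\in H$ is within $1/4$ of a unit vector of $H_1$, then $\Re\langle f(R')x,y\rangle\ge\mu$ for some $f\in\cF'$.
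\end{enumerate}
\end{lemma}

The lemma is proved in Steps 2--4.

\medskip
\underline{\textbf{Step 2:}} Doubling the eigenvalues.

Choose $\varrho_0\le r/2$ such that all $f\in\cF$ vanish on $\Delta_{\varrho_0}$. The inequalities defining a stage are strict. So, by Lemma \ref{lem:prepare}, we may assume that $R$ has an accessible radius $\varrho<\varrho_0$, that $R_F$ has simple eigenvalues $\lambda_1,\dots,\lambda_n$, and that \eqref{eq:near} holds. To allow for this perturbation we shall prove (a) with $\eps/2$ in place of $\eps$, and (c) with $3\eps/2$ in place of $2\eps$. Note that $f(R)=f(R)\Pi$ for $f\in\cF$.

Since $\sigma(R_J)$ is countable, there is $z_0\in\C_+\cap\Delta_\varrho$ such that none of the segments $[z_0,\lambda_j]$ meets it. Let $\Sigma\subset\C_+\cap\Delta_r$ be a compact neighbourhood of these segments which is disjoint from $\sigma(R_J)$. We now fix a small $\eta>0$, and take $\delta$ from Lemma \ref{lem:control}. The required smallness of $\eta$, and the constants in the terms $O(\eta)$ below, depend only on the objects chosen before $\eta$.

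Choose $\tau\in(0,\delta/2)$ so small that the $2n$ points $\lambda_j\pm\tau$ are distinct and lie outside $\overline{\Delta_\varrho}$, and that the segments $[z_0,\lambda_j\pm\tau]$ lie in $\Sigma$. On $F\oplus F$ define
\[
M_0=\begin{pmatrix}R_F&\tau I\\ \tau I&R_F\end{pmatrix}.
\]
It acts as $R_F\pm\tau$ on $F_\pm=\{(u,\pm u):u\in F\}$.

Let $X$ be the union of $\overline{\Delta_\varrho}$ and the $2n$ segments $[z_0,\lambda_j\pm\tau]$. Its interior is $\Delta_\varrho$. It is star-shaped about $z_0$, so its complement is connected. Given $f_\pm\in\cF$, use \eqref{eq:F} to choose a continuous function $g$ on $X$ with
\[
g=0\ \text{ on }\overline{\Delta_\varrho},\qquad g(\lambda_j\pm\tau)=f_\pm(\lambda_j),\qquad\max_X|g|<\eps .
\]
By Mergelyan's theorem, $g$ is a uniform limit of polynomials on $X$. After subtracting a small linear function we obtain a polynomial $p$ with
\begin{equation}\label{eq:p}
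\begin{gathered}
p(0)=p(z_0)=0,\qquad\max_X|p|<\eps,\qquad\max_{|z|\le\varrho}|p(z)|<\eta,\\
\norm{p(M_0)-g(M_0)}<\eta .
\end{gathered}
\end{equation}
Let $\cP_1$ consist of one such polynomial for each pair $(f_+,f_-)$. For $(x,t)$ and $(y,t')$ in $H\oplus F$, decomposition along $F_\pm$ gives
\begin{equation}\label{eq:split}
\big\langle g(M_0)(\Pi x,t),(y,t')\big\rangle=\frac12\sum_\pm\big\langle f_\pm(R)(x\pm t),\,y\pm t'\big\rangle .
\end{equation}

\medskip
\underline{\textbf{Step 3:}} Joining the eigenvalues into one Jordan chain.

Apply Lemma \ref{lem:transport} to each of the $2n$ eigenvalues $\lambda_j\pm\tau$ of $M_0$, identifying $\C$ with the corresponding eigenspace. Let $Z_\pm$ be the orthogonal sum of the auxiliary spaces belonging to the sign $\pm$. Let $N$ be the orthogonal sum of the normal operators, acting on $Z=Z_+\oplus Z_-$. Thus $\sigma(N)\subset X\cap\Sigma$. Put $\cG_\pm=F_\pm\oplus Z_\pm$.

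The direct sum of the operators $\Theta$ has $2n$ Jordan chains at $z_0$. We list first the $n$ chains in $\cG_-$ and then those in $\cG_+$. Next we add an operator which sends the last vector of each chain to a small non-zero multiple of the first vector of the following chain. The result is an operator $M$ on $F\oplus F\oplus Z$ such that $M-z_0$ is a single nilpotent shift whose final vectors span $\cG_+$. Consequently
\begin{equation}\label{eq:chain}
\operatorname{span}\{(M-z_0)^k\xi:k\ge1\}\supseteq\cG_+\qquad\text{whenever }\xi\notin\cG_+ .
\end{equation}
We can make $\norm{M-M_0\oplus N}$ as small as we please, and $\norm N\le r$. We arrange that
\begin{equation}\label{eq:M}
\norm{M-M_0\oplus N}<\delta/2,\qquad\norm{p(M)-p(M_0)\oplus p(N)}<\eta\quad(p\in\cP_1).
\end{equation}

Lemma \ref{lem:control}, with $W=F\oplus Z$ and $G=R_F\oplus N$, now gives $\wt R$, $\Phi$ and $M_J$. As $\eta$ is small, $\sigma(M_J)\subset\Delta_\varrho\setminus\{z_0\}$, and the resolvent of $M_J$ is bounded on $|z|=\varrho$ independently of $\eta$. In particular $\sigma(\wt R)\subset\Delta_\varrho$. For a polynomial $p$ with $p(z_0)=0$, let $p^\flat\in\cO(\wt R)$ be equal to $p$ near $z_0$ and to $0$ near $\sigma(M_J)$. Then $p^\flat$ vanishes on $\sigma(\wt R)$, and
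\begin{equation}\label{eq:flat}
p^\flat(\wt R)=\Phi^{-1}p(M)\wt\Pi\Phi,\qquad\wt\Pi=\Pi\oplus I_W .
\end{equation}

Define $\wt V_\pm:H\oplus F\oplus Z\to H$ by $\wt V_\pm(x,t,\zeta)=x\pm t$. Let $p\in\cP_1$ correspond to $(f_+,f_-)$. By \eqref{eq:p} we have $p(M_J)=O(\eta)$. Together with \eqref{eq:split}, \eqref{eq:M} and \eqref{eq:flat}, this shows that both $p^\flat(\wt R)$ and $p(\wt R)$ have the form
\begin{equation}\label{eq:merge}
\frac12\sum_\pm\wt V_\pm^*f_\pm(R)\wt V_\pm+p(N)P_Z+O(\eta).
\end{equation}
The first term acts in $H\oplus F$ and has norm at most $\max_\pm\norm{f_\pm(R)}<1$, by the parallelogram law. The second acts in $Z$ and has norm at most $\eps<1$. So both operators have norm less than $1$.

For the old polynomials $p\in\cP$ we have
\begin{equation}\label{eq:old}
p(\wt R)=p(R)\oplus p(R_F)\oplus p(N)+O(\eta),
\end{equation}
which has norm less than $1$ by \eqref{eq:P}.

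\medskip
\underline{\textbf{Step 4:}} Connecting pairs of vectors, and the return to $H$.

Let $\mathcal K$ be the set of vectors in $H\oplus W$ which are within $1/4$ of a unit vector of $H_1$. It is weakly compact. Let $x,y\in\mathcal K$, with corresponding unit vectors $a,b$. Since $\eta$ is small, $x'=\Phi x$ and $y'=(\Phi^{-1})^*y$ are within $1/3$ of $a$ and $b$. As $\|\wt V_\pm\|\le\sqrt2$,
\[
\|\wt V_-x'-a\|<\tfrac12,\qquad\|\wt V_+y'-b\|<\tfrac12 .
\]
By \eqref{eq:near}, $\wt V_-x'$ is not orthogonal to $F_*$. Thus $\Pi\wt V_-x'\ne0$, which means that $\wt\Pi x'$ has a non-zero component in $F_-$. Likewise $\wt V_+y'$ is not orthogonal to $F$, so $y'$ is not orthogonal to $F_+$. By \eqref{eq:chain},
\[
\big\langle(M-z_0)^k\wt\Pi x',y'\big\rangle\ne0\qquad\text{for some }k\text{ with }1\le k<\dim(F\oplus W).
\]
These expressions are weakly continuous in $(x,y)\in\mathcal K\times\mathcal K$, because $\wt\Pi$ has finite rank.

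Let $\cF_1$ be the set of functions $(c\,\omega(z-z_0)^k)^\flat$ with $\omega\in\{\pm1,\pm i\}$ and $k$ as above. Here $c>0$ is so small that $\|f(\wt R)\|<1$ for all $f\in\cF_1$. By \eqref{eq:flat} and compactness there is $\mu>0$ such that
\begin{equation}\label{eq:mu}
\max_{f\in\cF_1}\Re\langle f(\wt R)x,y\rangle\ge2\mu\qquad(x,y\in\mathcal K).
\end{equation}

Put
\begin{gather*}
r'=\varrho,\qquad\eps'=\min(\eps/2,\mu/16),\qquad\cP'=\cP\cup\cP_1,\\
\cF'=\{0\}\cup\cF_1\cup\{p^\flat:p\in\cP_1\}.
\end{gather*}
Apply Lemma \ref{lem:transfer} to $\wt R$ and the subspace $H_1+\sum_{p\in\cP}p(R)H_1$. We obtain an isometry $\iota$ and an admissible operator $R'$ on $H$, with $\iota R'\iota^*$ as close to $\wt R$ as we please. The operators $R'$ and $\iota R'\iota^*$ have the same spectrum, and $f(\iota R'\iota^*)=\iota f(R')\iota^*$ for $f\in\cF'\cup\cP'$.

Every $f\in\cF'$ vanishes on $\sigma(\wt R)$. Hence $(R',r',\eps',\cP',\cF')$ is a stage if the approximation is close enough. Put $V_\pm=\wt V_\pm\iota$. Then (b) follows from the parallelogram law. For a close enough approximation, (a), (c) and (d) follow from \eqref{eq:old}, \eqref{eq:merge} and \eqref{eq:mu}, with the margins required in Step 2. This proves Lemma \ref{lem:step}.

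\medskip
\underline{\textbf{Step 5:}} The limit operator.

Let $R_0$ be any admissible operator on $H$. Let $H^{(0)}\subset H^{(1)}\subset\cdots$ be non-zero finite-dimensional subspaces with dense union. Start from the stage with $r_0>\norm{R_0}$, any $\eps_0\in(0,1)$, $\cP^{(0)}=\{z/2r_0\}$ and $\cF^{(0)}=\{0\}$. Applying Lemma \ref{lem:step} to the $n$th stage and to $H^{(n)}$, we obtain stages $(R_n,r_n,\eps_n,\cP^{(n)},\cF^{(n)})$, operators $V_\pm^{(n)}$ and numbers $\mu_n$. Before each application we add to $\cP^{(n)}$ a power $(z/2r_n)^{k_n}$. It satisfies \eqref{eq:P} for large $k_n$, by the spectral radius formula.

By \eqref{eq:P} and (a), applied to $z/2r_0$, the operators $R_n$ are uniformly bounded and converge strongly to an operator $R$. Moreover, for $p\in\cP^{(n)}$,
\begin{equation}\label{eq:limit}
\norm{p(R)}\le1,\qquad\norm{(p(R)-p(R_n))h}\le2\eps_n\norm h\quad(h\in H^{(n)}).
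\end{equation}
The operator $B=R-K$ satisfies $B=PBP$ and $\Im B\ge0$. Thus $A=-R^{-1}$ is a maximally dissipative extension of $L$. By \eqref{eq:limit} the spectral radius of $R$ is at most $2r_n$ for every $n$, so it is zero. Hence $\sigma(A)=\emptyset$.

Let $x,y\in H$ be unit vectors. We find a polynomial $p$ with $\langle p(R)x,y\rangle\ne0$, using the averaging argument of \cite{Cla26}. Fix $n$ and unit vectors $a,b\in H^{(n)}$ with $\norm{x-a}\le1/8$ and $\norm{y-b}\le1/8$. Put
\[
m_k(u,v)=\max_{f\in\cF^{(k)}}\Re\langle f(R_k)u,v\rangle\ge0 .
\]
By (c), for all $u,v\in H$,
\begin{equation}\label{eq:average}
m_{k+1}(u,v)\ge\frac12\sum_\pm m_k\big(V_\pm^{(k)}u,V_\pm^{(k)}v\big)-2\eps_k\norm u\norm v .
\end{equation}
The same lower bound holds for the maximum of $\Re\langle p(R_{k+1})u,v\rangle$ over $p\in\cP^{(k+1)}$.

Let $\ell>n+1$. For a sequence of signs $s=(s_{n+1},\dots,s_{\ell-1})$ put
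\[
V_s=V^{(n+1)}_{s_{n+1}}\cdots V^{(\ell-1)}_{s_{\ell-1}},
\]
and let $\mathbb E$ denote the average over all $s$. By (b), $V_s$ fixes $a$ and $b$, and $\mathbb E\norm{V_su}^2\le\norm u^2$. The same inequality holds for the partial products. Iterating \eqref{eq:average}, and using the Cauchy--Schwarz inequality for the errors, we find $p\in\cP^{(\ell)}$ with
\[
\Re\langle p(R_\ell)x,y\rangle\ge\mathbb E\,m_{n+1}(V_sx,V_sy)-2\sum_{k>n}\eps_k .
\]
The subtracted term is at most $4\eps_{n+1}\le\mu_n/4$. Since $\mathbb E\norm{V_sx-a}^2\le1/64$, the inequality $\norm{V_sx-a}>1/4$ holds for at most a quarter of the sequences $s$, and similarly for $y$. By (d), $m_{n+1}(V_sx,V_sy)\ge\mu_n$ for at least half of them. Hence $\Re\langle p(R_\ell)x,y\rangle\ge\mu_n/4$.

It follows from \eqref{eq:P} and \eqref{eq:limit} that
\[
\Re\langle p(R)x,y\rangle\ge\frac{\mu_n}4-2\eps_\ell-2\dist\big(x,H^{(\ell)}\big),
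\]
which is positive for large $\ell$. Thus every non-zero vector is cyclic for $R$, and $A$ is transitive.

\medskip
\underline{\textbf{Step 6:}} Density.

Let $A$ be any maximally dissipative extension of $L$. Let $T=(A-i)(A+i)^{-1}$, and let $T_0$ be the corresponding unitary operator for $L_0$. The contraction $T_0^*T$ is the identity on $\Ran(L+i)$, so it has the form $I\oplus C$. Choose finite rank projections $Q_k$ on $\Ran(L+i)^\perp$ which increase to the identity. The contractions
\[
T_k=T_0\big(I\oplus(Q_kCQ_k+I-Q_k)\big)
\]
converge strongly to $T$. They extend the Cayley transform of $L$, so $I-T_k$ has dense range and $T_k$ is the Cayley transform of a maximally dissipative extension of $L$. We may therefore assume that $T-T_0$ has finite rank.

Then $A$ has compact resolvent. Adding a real constant, we may assume that $0\in\rho(A)\cap\rho(L_0)$. By Lemma \ref{lem:ext}, $R_A=-A^{-1}=K+B$ with $B$ of finite rank. Put $\cD=\Ran B+\Ran B^*$, and start Step 5 from $R_0=R_A+i\eta P_{\cD}$. By \eqref{eq:limit}, the resulting operator $R$ satisfies
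\[
\norm{(R-R_A)h}\le(\eta+4r_0\eps_0)\norm h\qquad(h\in H^{(0)}).
\]
Here $\eta$ and $\eps_0$ are arbitrarily small and $H^{(0)}$ is arbitrary. For $A'=-R^{-1}$ we have $(A'+i)^{-1}=-i-(R+i)^{-1}$, and hence
\[
(A'+i)^{-1}-(A+i)^{-1}=(R+i)^{-1}(R-R_A)(R_A+i)^{-1}.
\]
Since $\norm{(R+i)^{-1}}\le1$, this difference can be made arbitrarily small on any given finite set of vectors. The theorem follows.
\end{proof}

We now translate the theorem into the language of \cite{BMNW20,BMNW22}. Let $A=-(K+B)^{-1}$ be as in Lemma \ref{lem:ext}. Put $Q=(2\Im B)^{1/2}$ and $E=\overline{\Ran Q}$. The Lagrange identity
\[
\langle Au,v\rangle-\langle u,Av\rangle=i\langle\Gamma u,\Gamma v\rangle_E,\qquad u,v\in D(A),
\]
holds with $\Gamma=QA$, and its counterpart for $A^*$ holds with $\Gamma_*=QA^*$. The characteristic function is defined by $S(z)\Gamma u=\Gamma_*(A^*-z)^{-1}(A-z)u$, which gives
\begin{equation}\label{eq:S}
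S(z)=I_E+izQ\big(I+z(K+B^*)\big)^{-1}Q|_E .
\end{equation}
An operator function on $\C_+$ is \textit{inner} if it is analytic and contractive, with isometric boundary values almost everywhere.

\begin{corollary}\label{cor:prime}
Let $A$ be a transitive extension with empty spectrum, as in Theorem \ref{thm:main}. Then $S$ is a non-constant entire inner function. In every factorisation $S=S_2S_1$ into inner functions, one factor is a constant unitary operator.
\end{corollary}

\begin{proof}
Since $K+B^*$ is quasinilpotent, $S$ is entire by \eqref{eq:S}. It is contractive in $\C_+$ and unitary on $\R\cap\rho(A)=\R$; see \cite[Section 4]{BMNW20}. A transitive operator has no selfadjoint part. Hence $e^{itA}$ is unitarily equivalent to the compression of multiplication by $e^{itk}$ to $H_2^+(E)\ominus SH_2^+(E)$, where $H_2^+$ is the Hardy class in $\C_+$; see \cite[Chapter VI]{SFBK10} and \cite{BMNW22}. In particular $S$ is not constant.

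Let $E'$ be the intermediate space of the factorisation. The subspace $S_2H_2^+(E')\ominus SH_2^+(E)$ is invariant, so it is zero or the whole model space. Thus $S_1H_2^+(E)=H_2^+(E')$ or $S_2H_2^+(E')=H_2^+(E)$. An inner function which maps one Hardy class onto the other is a constant unitary operator.
\end{proof}

\section{Example: a Schr\"odinger operator on a bounded domain}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth boundary. Let $q\in L_\infty(\Omega)$ be real-valued, and let $\omega$ be a non-empty relatively open subset of $\partial\Omega$. Let $L_0$ be the Dirichlet realisation of $-\Delta+q$, and let $L$ be its restriction to
\[
D(L)=\{u\in H^2(\Omega)\cap H^1_0(\Omega):\partial_\nu u=0\text{ on }\omega\}.
\]
Then $L$ is closed, densely defined and symmetric, and $L_0$ has compact resolvent. The deficiency indices are infinite, because the restrictions $\partial_\nu u|_\omega$ with $u\in D(L_0)$ form an infinite-dimensional space.

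A selfadjoint part of $L$ would have compact resolvent, and hence an eigenfunction. This eigenfunction would have zero Cauchy data on $\omega$, which is impossible by unique continuation \cite[Section 17.2]{Hor85}. So $L$ is simple and Theorem \ref{thm:main} applies.

To write down the boundary condition, suppose that $0\in\rho(L_0)$. The space $\cN$ consists of the $L_2$-solutions of $(-\Delta+q)h=0$ whose trace annihilates the Neumann data of all functions in $D(L)$. In particular this trace is supported in $\overline\omega$. For $u\in D(L^*)=D(L_0)\dotplus\cN$ put
\[
\Gamma_0u=u-L_0^{-1}L^*u,\qquad\Gamma_1u=PL^*u .
\]
Thus $\Gamma_0u$ is the element of $\cN$ with the same trace as $u$. By Green's formula,
\[
\langle\Gamma_1u,h\rangle=-\big\langle\partial_\nu(u-\Gamma_0u),h\big\rangle_{\partial\Omega},\qquad h\in\cN .
\]
The extension $-(K+B)^{-1}$ is the restriction of $L^*$ by the boundary condition $\Gamma_0u+B\Gamma_1u=0$. We obtain the following.

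\begin{corollary}
There is a bounded dissipative operator $B$ on $\cN$ such that
\[
Au=-\Delta u+qu,\qquad D(A)=\{u\in D(L^*):\Gamma_0u+B\Gamma_1u=0\},
\]
is maximally dissipative and has empty spectrum, and the orbit $\{e^{itA}u:t\ge0\}$ of every non-zero $u\in L_2(\Omega)$ spans a dense subspace. The functions in $D(A)$ satisfy the Dirichlet condition on $\partial\Omega\setminus\overline\omega$. The Dirichlet operator is a strong resolvent limit of such operators.
\end{corollary}

\begin{remark}
Since $K+B$ is transitive, $B$ cannot be compact \cite{AS54}. So the boundary condition is necessarily non-elliptic: $D(A)$ is not contained in any Sobolev space $H^s(\Omega)$ with $s>0$. The restriction $d\ge2$ is also necessary, because on an interval the deficiency indices are finite.
\end{remark}

\end{document}
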